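\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Vol}{Vol}

\title{Exponential Inapproximability of Maximum Volume\\
Directly from the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix with $n$ columns, of which we want the $k$ that
span the parallelepiped of largest volume. \c{C}ivril and
Magdon-Ismail showed that, for some $\delta<1$ and $c>0$, it is
NP-hard to approximate this problem within $2^{-ck}$ when
$k=\delta n$. We give a short proof, with $\delta=1/3$, by one
elementary reduction from the PCP theorem in its basic 3SAT form. It
needs no parallel repetition, no bound on the number of occurrences of
a variable, and no intermediate packing problem.
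\end{abstract}

\section{Introduction}
A large matrix $A\in\mathbb{R}^{m\times n}$ is often summarized by a
few of its own columns. Such a summary is useful when the chosen
columns are far from linearly dependent, and the volume they span
measures this. Sub-matrices of large volume give rank revealing
factorizations \cite{Pan} and good low-rank approximations \cite{GT},
which leads to the following problem.

\begin{defn}\cite{CM09}
An instance of MAX-VOL is an integer $k$ and a matrix
$A\in\mathbb{Q}^{m\times n}$ of rank at least $k$. The task is to find
a set $C$ of $k$ columns of $A$ maximizing $\Vol(C)$, the
$k$-dimensional volume of the parallelepiped spanned by $C$.
\end{defn}

An algorithm approximates MAX-VOL within $\rho\le 1$ if it always
returns $k$ columns whose volume is at least $\rho$ times the optimum.
The greedy algorithm achieves $\rho=1/k!$ \cite{CM09}, and Nikolov's
algorithm achieves $\rho=e^{-k/2-o(k)}$ \cite{Nikolov}. The main
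theorem of \c{C}ivril and Magdon-Ismail \cite{CM13} says that an
exponential loss is unavoidable.

\begin{thm}\cite{CM13}
\label{main}
There are constants $\delta<1$ and $c>0$ such that, unless $P=NP$, no
polynomial time algorithm approximates MAX-VOL within $2^{-ck}$ on
instances with $k=\delta n$.
\end{thm}

This paper gives a simpler proof of Theorem \ref{main}. The earlier
proofs start from the PCP theorem, amplify its gap, make the instance
sparse by means of expander-like graphs, and only then pass to vectors.
We pass to vectors at once. The positive occurrences of a variable
receive vectors of the standard basis, and its negative occurrences
receive vectors of a Hadamard basis. Occurrences that agree are then
orthogonal, and every two that disagree are correlated enough to cost
volume, however often the variable occurs. The analysis uses only the
Pythagorean theorem and the Cauchy--Schwarz inequality.

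\subsection{Preliminaries and Notation}
We identify a matrix with the list of its columns. For
$C=(v_1,\hdots,v_s)$, the volume $\Vol(C)=\sqrt{\det(C^TC)}$ does not
depend on the order of the list. It equals $h_1h_2\cdots h_s$, where
$h_i$ is the distance from $v_i$ to the span of $v_1,\hdots,v_{i-1}$.
Our columns will all have squared norm $2$, and we bound their volume
as follows.

\begin{lem}
\label{height}
Let $v_1,\hdots,v_s$ have squared norm $2$. For each $i$, let $P_i$ be
a possibly empty set of pairwise orthogonal vectors among
$v_1,\hdots,v_{i-1}$, and let $w_i=\sum_{u\in P_i}(u\cdot v_i)^2$. Then
$$
\Vol(v_1,\hdots,v_s)^2\le 2^s e^{-(w_1+\cdots+w_s)/4}.
$$
\end{lem}

\begin{proof}
The projection of $v_i$ onto the span of $P_i$ has squared norm
$w_i/2$ and lies in the span of $v_1,\hdots,v_{i-1}$. Hence
$h_i^2\le 2-w_i/2\le 2e^{-w_i/4}$. Multiply over $i$.
\end{proof}

\subsection{Related Work}
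We know of three earlier routes to exponential inapproximability.
\c{C}ivril and Magdon-Ismail \cite{CM13} begin with 3SAT with five
occurrences per variable \cite{Feige}, whose hardness rests on the
expander construction of Papadimitriou and Yannakakis \cite{PY}. They
pass to Label Cover and apply the Parallel Repetition Theorem
\cite{Raz}. Their analysis then shows that a set of large volume is
spread almost evenly over the Label Cover instance. Ohsaka
\cite{Ohsaka} extended this argument to the problem in which the number
of columns is not prescribed.

Koutis \cite{Koutis} had earlier proved exponential inapproximability
for the largest simplex in a V-polytope, by a reduction from set
packing. This is the most direct of the three routes. Once a gap for
packing sets of bounded size is granted, the passage to volumes is
short. That gap, however, is the theorem of Hazan, Safra and Schwartz
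\cite{HSS}, which combines H{\aa}stad's PCP \cite{Hastad} with a
construction of dispersers. A weaker packing gap can be had without
H{\aa}stad's theorem, but its standard derivation still uses the
expanders of \cite{PY}, followed by a further reduction.

Di Summa, Eisenbrand, Faenza and Moldenhauer \cite{DEFM} treated the
case $k=m$. They start from the hardness of stable set in cubic graphs
\cite{BK}, which also builds on \cite{Hastad}, and proceed through edge
subdivisions, line graphs and odd cycle packing.

Our proof shares only its starting point, the PCP theorem, with these
chains of reductions, but it borrows several ideas. Choosing one
literal occurrence per clause is Karp's reduction to Clique
\cite{Karp}. Representing compatible choices by orthogonal vectors
comes from \cite{Koutis,CM09,CM13}. We bound volumes by distances and
handle ``duplicates'' as in \cite{CM13}, where Hadamard matrices also
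appear, in the different role of a constant size code for labels.
Decoding an assignment by majority is taken from \cite{PY}. The
standard basis and a Fourier or Hadamard basis are the familiar pair
from discrete uncertainty principles \cite{DS}. What is new, to our
knowledge, is to use these two bases as the two truth values of a
variable, so that the formula need not be made sparse.

\section{The Max-3SAT Problem}
A \emph{formula} is a conjunction of clauses, each a disjunction of
three literals on distinct variables. A variable may occur in any
number of clauses. The only result that our proof cites is the PCP
theorem.

\begin{thm}\cite{AS,ALMSS}
\label{pcp}
There is a rational constant $\epsilon>0$ such that, given a formula
with $k$ clauses, it is NP-hard to distinguish the case that it is
satisfiable from the case that no assignment satisfies more than
$(1-\epsilon)k$ clauses.
\end{thm}

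\section{Exponential Inapproximability of MAX-VOL}
\subsection{The Basic Gadget}
We need an orthonormal basis whose vectors are spread evenly over all
coordinates. Normalized Hadamard matrices provide one, and orders that
are powers of $4$ keep the entries rational.

\begin{lem}
\label{gadget}
For $D=4^j$ with $j\ge0$, one can construct in time polynomial in $D$
an orthogonal $D\times D$ matrix $H_D$ with all entries equal to
$\pm 1/\sqrt{D}=\pm 2^{-j}$.
\end{lem}

\begin{proof}
Let $J$ be the $4\times4$ all-ones matrix. The symmetric matrix $I-J/2$
has entries $\pm1/2$, and it is orthogonal because $J^2=4J$. Let $H_D$
be its $j$-th Kronecker power, with $H_1=(1)$.
\end{proof}

\subsection{The Reduction}
Let $\phi$ be a formula with $k$ clauses. For each variable $x$, number
its occurrences $1,\hdots,d_x$, and let $D_x$ be the power of $4$ with
$d_x\le D_x<4d_x$. Since $\sum_x d_x=3k$, we have $\sum_x D_x<12k$.

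The matrix $A$ has one row for each clause, a block of $D_x$ rows for
each variable $x$, and one column for each occurrence. The column of
the $i$-th occurrence of $x$ contains
\begin{itemize}
\item a $1$ in the row of its clause;
\item in the block of $x$, the $i$-th column of the identity matrix if
the occurrence is positive, and the $i$-th column of $H_{D_x}$ if it is
negative;
\item zeros elsewhere.
\end{itemize}
We ask for $k$ of the $n=3k$ columns, so $\delta=1/3$. The matrix is
rational and is built in polynomial time. Its rank is at least $k$,
because the clause rows are non-zero and have disjoint supports. Every
column has squared norm $2$, and two distinct columns $u,v$ satisfy
\begin{equation}
\label{dots}
(u\cdot v)^2=
\begin{cases}
1 & \text{if they belong to the same clause,}\\
1/D_x & \text{if they are occurrences of $x$ with opposite signs,}\\
0 & \text{otherwise.}
\end{cases}
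\end{equation}
The first two cases exclude each other, since the variables of a clause
are distinct.

\subsection{Analysis}
Completeness can be read off from \eqref{dots}.

\begin{thm}
\label{complete}
If $\phi$ is satisfiable, then some set $C$ of $k$ columns has
$\Vol(C)^2=2^k$.
\end{thm}

\begin{proof}
Fix a satisfying assignment and take one true literal from each clause.
No two of them are opposite, so their columns are pairwise orthogonal.
\end{proof}

For soundness, think of each chosen column as an offer to satisfy its
clause. An offer is wasted if it repeats a clause, or if it is outvoted
by the opposite literal. Both kinds of waste cost volume.

\begin{thm}
\label{sound}
Let $C$ be a set of columns and let $t\ge0$. If no assignment satisfies
more than $|C|-t$ clauses of $\phi$, then
$\Vol(C)^2\le 2^{|C|}e^{-t^2/(56k)}$.
\end{thm}

\begin{proof}
List $C$ with the positive occurrences first. Call a column a
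\emph{leader} if it is the first of its clause in the list, and a
\emph{duplicate} otherwise. Let $r\le 2k$ be the number of duplicates.
Let $p_x$ and $q_x$ be the numbers of leaders that are positive and
negative occurrences of $x$, respectively.

We apply Lemma \ref{height}. For a duplicate, let $P_i$ consist of the
leader of its clause, so that $w_i=1$. For a negative leader of $x$,
let $P_i$ consist of the positive leaders of $x$. These come earlier in
the list, and by \eqref{dots} they are pairwise orthogonal and give
$w_i=p_x/D_x$. For a positive leader, let $P_i$ be empty. We obtain
\begin{equation}
\label{loss}
\Vol(C)^2\le 2^{|C|}e^{-W/4},
\qquad\text{where}\qquad
W=r+\sum_x\frac{p_xq_x}{D_x}.
\end{equation}

Now set $x$ to true exactly when $p_x\ge q_x$. The leaders belong to
distinct clauses, so this assignment satisfies at least
$\sum_x\max(p_x,q_x)=|C|-r-\sum_x\min(p_x,q_x)$ clauses. The hypothesis
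and the Cauchy--Schwarz inequality give
$$
t\le r+\sum_x\min(p_x,q_x)
\le r+\sum_x\sqrt{p_xq_x}
\le \Bigl(r+\sum_x D_x\Bigr)^{1/2}W^{1/2}
\le\sqrt{14kW}.
$$
Hence $W\ge t^2/(14k)$, and \eqref{loss} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon$ from Theorem \ref{pcp}, and let $\delta=1/3$ and
$c=\epsilon^2/80$. Suppose that an algorithm approximating MAX-VOL
within $2^{-ck}$ returns the set $C$ on our instance.
\begin{itemize}
\item If $\phi$ is satisfiable, then $\Vol(C)^2\ge 2^{k-2ck}$ by
Theorem \ref{complete}.
\item If no assignment satisfies more than $(1-\epsilon)k$ clauses,
then Theorem \ref{sound} with $t=\epsilon k$ gives
$\Vol(C)^2\le 2^ke^{-\epsilon^2k/56}<2^{k-2ck}$, because $56\ln2<40$.
\end{itemize}
As $c$ is a fixed rational, we can compare $\det(C^TC)$ with
$2^{k-2ck}$ in polynomial time and so tell the two cases apart. If the
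algorithm runs in polynomial time, then $P=NP$.
\end{proof}

\section{Discussion}
Stronger PCPs affect only the constant. H{\aa}stad \cite{Hastad} proved
that Theorem \ref{pcp} holds for every $0<\epsilon<1/8$. Our argument
allows any $c<\epsilon^2/(112\ln2)$, so with his result one may take
$c=1/5000$. We have not optimized this, and \cite{DEFM} obtains a
larger constant.

Since Theorem \ref{sound} applies to sets of every size, it also yields
the two later variants of Theorem \ref{main}, up to the values of the
constants. The first is Ohsaka's theorem \cite{Ohsaka} that the largest
principal minor, of any order, of an $n\times n$ positive semidefinite
matrix is NP-hard to approximate within $2^{-\beta n}$ for some
$\beta>0$. We rescale as he does. Fix $0<\theta\le\epsilon/28$ with
$e^\theta$ rational, and let $L=\frac12e^{\theta}A^TA$. The principal
minor of $L$ indexed by $C$ is $e^{\theta|C|}2^{-|C|}\Vol(C)^2$. In the
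first case of Theorem \ref{pcp}, one of these minors equals
$e^{\theta k}$. In the second case, put
$t=\max\{0,|C|-(1-\epsilon)k\}$. By Theorem \ref{sound} if $t>0$, and
by Lemma \ref{height} if $t=0$, the minor is at most
$$
\exp\Bigl(\theta(1-\epsilon)k+\theta t-\frac{t^2}{56k}\Bigr)
\le\exp\bigl(\theta(1-\epsilon)k+14\theta^2k\bigr)
\le e^{\theta k}\,e^{-\theta\epsilon n/6}.
$$

The second variant is the case of \cite{DEFM}, in which the chosen
sub-matrix is square. Up to sign, the $n\times n$ minors of the
$n\times2n$ matrix $(L\;\;I)$ are the minors of $L$ of all orders,
including the empty minor $1$. The Cauchy--Binet formula and the
Cauchy--Schwarz inequality give
$\det(L_{S,T})^2\le\det(L_{S,S})\det(L_{T,T})$, so the largest absolute
value is attained by a principal minor, a known fact \cite{CKM}. The
gap above therefore also holds for choosing $n$ columns of $(L\;\;I)$.

Our method does not determine the best constant in the exponent, and
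the values above are far from the ratio $e^{-k/2-o(k)}$ of
\cite{Nikolov}. It would also be interesting to know whether a pair of
bases can replace degree reduction for other column selection
objectives.

\end{document}
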